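\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}{LEMMA}[section]
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}[section]
\newtheorem{remark}{REMARK}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}

\title{Single shock solutions for non convex fluxes:\\ a proof by three barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adimurthi and Ghoshal that certain solutions of a scalar conservation law with non convex flux reduce to a single shock in finite time. Three explicit barriers and the maximum principle show that the primitive of the solution eventually equals the minimum of the primitives of the two outer solutions. One argument covers every case of the theorem. It needs fewer hypotheses and identifies the solution on both sides of the shock.
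\end{abstract}

\section{Introduction}

Let $f\in C^1(\R)$, $A\le B$, $u_\pm\in L^\infty(\R)$ and $\bar u_0\in L^\infty(A,B)$. We study the entropy solution, in the sense of Kruzhkov \cite{Kr}, of
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad x\in\R,\ t>0,
\end{equation}
\begin{equation}\label{data}
u(x,0)=u_0(x)=\begin{cases}
u_-(x)&\text{if } x<A,\\
\bar u_0(x)&\text{if } A<x<B,\\
u_+(x)&\text{if } x>B.
\end{cases}
\end{equation}
The question is whether the waves created by $\bar u_0$ are absorbed, in a time of order $B-A$, by one shock joining the outer states.

For a uniformly convex flux and constants $u_->u_+$, absorption in finite time is due to Liu \cite{Liu} and to Dafermos and Shearer \cite{DS}. The convex theory has been extended to strictly convex $C^1$ fluxes \cite{AGG}, to periodic outer states \cite{YY}, and to fluxes depending on $x$ \cite{GV}. In several space dimensions, Serre \cite{Se} studied the related question of $L^1$ convergence to a non characteristic shock as $t\to\infty$.

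Adimurthi and Ghoshal \cite{AG} treated non constant $u_\pm$ and fluxes that are convex or concave only outside a bounded interval. They first prove a Lax--Oleinik formula and a quantitative structure theorem for degenerate convex fluxes. They then reach the non convex case by front tracking and an iteration based on $L^1$ contraction, with separate arguments for the two types of flux. We know of no other proof of their theorem.

The proof below uses no characteristics, front tracking or iteration. The only result quoted is the classical construction of entropy solutions by vanishing viscosity. We take suitable primitives $v,p,q$ of the solutions with data $u_0,u_-,u_+$ and show that
\begin{equation}\label{min}
v=\min\{p,q\}\qquad\text{for } t\ge T_0 .
\end{equation}
The shock is then the curve $\{p=q\}$.

Several ingredients have a history. For convex $f$, the Hopf--Lax formula \cite{Lax} shows that the evolution of primitives commutes with minima, which suggests \eqref{min}. Applying the maximum principle to primitives in order to study shocks goes back to Il'in and Oleinik \cite{IO}. Convex combinations and extrapolations of two solutions are standard sub- and supersolutions for convex Hamiltonians; see \cite[Section 2.3]{AT}. Dunlap and Ryzhik \cite{DR} use the difference of two primitives as a space variable for viscous shocks of the stochastic Burgers equation. Our contribution is the choice of the barriers \eqref{barriers}, which give \eqref{min} in finite time without convexity.

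\subsection{Main results}

\noindent{\it Notation:} $L_{a,b}$ is the affine function that agrees with $f$ at $a$ and $b$, and $L_a(s)=f(a)+f'(a)(s-a)$ is the tangent at $a$. For $w\in L^\infty(\R)$ we put $\operatorname{Range}(w)=[\operatorname{ess\,inf}w,\operatorname{ess\,sup}w]$.

\begin{definition}[Single shock solution]\label{sss}
The pair $(u_-,u_+)$ gives rise to a single shock solution if the following holds for all $A\le B$ and $\bar u_0\in L^\infty(A,B)$. There are a time $0\le T_0\le\gamma|A-B|$ and a Lipschitz curve $r:[T_0,\infty)\to\R$ such that, for every $t>T_0$ and a.e.\ $x$,
\[
u(x,t)\in\begin{cases}
\operatorname{Range}(u_-)&\text{if } x<r(t),\\
\operatorname{Range}(u_+)&\text{if } x>r(t).
\end{cases}
\]
The constant $\gamma$ may depend on $A,B,\bar u_0$ only through $\|u_0\|_\infty$.
\end{definition}

\begin{definition}[Types of flux]
Let $C\le D$ and let $f$ be convex on $(-\infty,C]$. The triplet $(f,C,D)$ is of convex-convex type if $f$ is convex on $[D,\infty)$, and of convex-concave type if $f$ is concave there.
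\end{definition}

\begin{theorem}[Main Theorem]\label{main}
Let $f\in C^1(\R)$ and $\al_1\le\al_2<C\le D<\be_2\le\be_1$. Suppose that I or II holds.
\begin{itemize}
\item[I.] $(f,C,D)$ is of convex-convex type, $u_+(x)\in[\al_1,\al_2]$, $u_-(x)\in[\be_2,\be_1]$, and $f<L_{\al_2,\be_2}$ on $[C,D]$.
\item[II.] $(f,C,D)$ is of convex-concave type and one of the next two conditions holds.

Condition 1: $u_+(x)\in[\be_2,\be_1]$, $u_-(x)\in[\al_1,\al_2]$, and
\[
f>L_{\al_2,\be_2}\ \text{on } [C,D],\qquad L_{\al_1}(\be_2)>f(\be_2).
\]
Condition 2: $u_+(x)\in[\al_1,\al_2]$, $u_-(x)\in[\be_2,\be_1]$, and
\[
f<L_{\al_2,\be_2}\ \text{on } [C,D],\qquad L_{\be_1}(\al_2)<f(\al_2).
\]
\end{itemize}
Then $(u_-,u_+)$ gives rise to a single shock solution, with $\gamma$ depending only on $f$, the numbers $\al_i,\be_i$, and $\|u_0\|_\infty$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{AG}. That statement also imposes three further conditions on $\al_i,\be_i$, in its hypothesis (H), and compares $f$ with two further chords. We need none of these.
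\end{remark}

\begin{remark}
The range has to be understood as an interval, because rarefaction waves fill gaps between the values of $u_\pm$. The proof in \cite{AG} places the solution in $[\al_1,\al_2]$ and $[\be_2,\be_1]$, which contain the two ranges as defined here.
\end{remark}

\subsection{Outline of the paper}

The proof has two steps.
\begin{itemize}
\item[Step 1.] In Section 2 we prove \eqref{min} whenever each left state is joined to each right state by a shock satisfying the Oleinik and Lax conditions strictly.
\item[Step 2.] In Section 3 we check, by comparing chords and tangents, that the hypotheses of the Main Theorem imply this property.
\end{itemize}
Section 3 ends with counter examples showing that the property is necessary when $u_\pm$ are constant. The Appendix contains the routine passage from viscous solutions to their primitives.

\section{Structure theorem for strictly admissible states}

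\subsection{Preliminaries}

We recall the vanishing viscosity theorem (\cite[Section 4]{Kr}; see also \cite[Chapter VI]{Da}). Let $u_0\in L^\infty(\R)$ and $\nu>0$. The equation $u_t+f(u)_x=\nu u_{xx}$ has a bounded solution $u^\nu$ with data $u_0$. It satisfies Duhamel's formula, is locally H\"older continuous for $t>0$, and takes its values in $\operatorname{Range}(u_0)$. As $\nu\to0$, it converges in $L^1_{\rm loc}$ to the entropy solution $u\in C([0,\infty);L^1_{\rm loc}(\R))$. We use this theorem in the following well known integrated form, derived in the Appendix.

\begin{lemma}\label{pot}
Let $v_0$ be a primitive of $u_0\in L^\infty(\R)$. The problem
\begin{equation}\label{vhj}
v^\nu_t+f(v^\nu_x)=\nu v^\nu_{xx},\qquad v^\nu(\cdot,0)=v_0,
\end{equation}
has a solution, continuous for $t\ge0$ and classical for $t>0$, with $v^\nu_x\in\operatorname{Range}(u_0)$. As $\nu\to0$, it converges locally uniformly to a Lipschitz function $v$ on $\R\times[0,\infty)$, and $v_x(\cdot,t)=u(\cdot,t)$ for every $t$.
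\end{lemma}

We call $v$ the \emph{potential} with data $v_0$.

\subsection{Barriers and the structure theorem}

Fix $\al_1\le\al_2<\be_2\le\be_1$. Throughout this subsection $a$ ranges over $[\al_1,\al_2]$ and $b$ over $[\be_2,\be_1]$. The only assumption on $f\in C^1(\R)$ is that, for all such $a$ and $b$,
\begin{equation}\label{O}
f<L_{a,b}\ \text{ on }(a,b),\qquad f'(a)<\frac{f(b)-f(a)}{b-a}<f'(b).\tag{O}
\end{equation}
For $\theta\in\R$ put
\[
E(\theta,a,b)=f\big(\theta b+(1-\theta)a\big)-\theta f(b)-(1-\theta)f(a),\qquad m(\theta)=\min\{\theta,1-\theta\}.
\]

\begin{lemma}\label{gap}
There are $c>0$ and $\e\in(0,1]$ such that, for all $a,b$,
\begin{align}
E(\theta,a,b)+c\,m(\theta)&\le0\quad\text{for }\theta\in[0,1],\label{in}\\
E(\theta,a,b)+c\,m(\theta)&\ge0\quad\text{for }\theta\in[-\e,0]\cup[1,1+\e].\label{out}
\end{align}
\end{lemma}

\begin{proof}
The function $E$ is $C^1$ and vanishes at $\theta=0$ and $\theta=1$. Hence $E/m$ extends to a continuous function of $(\theta,a,b)$, equal to $E_\theta(0,a,b)$ at $\theta=0$ and to $-E_\theta(1,a,b)$ at $\theta=1$. Condition \eqref{O} says exactly that this function is negative for $\theta\in[0,1]$. By compactness, there are $c$ and $\e$ such that $E/m\le-c$ for $\theta\in[-\e,1+\e]$ and all $a,b$. Now multiply by $m$, which is nonnegative on $[0,1]$ and negative elsewhere.
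\end{proof}

\begin{lemma}[Comparison Lemma]\label{comp}
Let $v,p,q$ be potentials with data $v_0,p_0,q_0$, where $p_0'\in[\be_2,\be_1]$ and $q_0'\in[\al_1,\al_2]$. Let $\phi(z,t)$ be a Lipschitz function on $\R^2$ whose gradient lies a.e.\ in a compact convex set $G$, and put $W=q+\phi(p-q,t)$. Suppose that
\[
E(\theta,a,b)+\tau\le0\qquad\text{for all }(\theta,\tau)\in G\text{ and all }a,b,
\]
and that $W\le v$ at $t=0$. Then $W\le v$ for all $t\ge0$. The same is true with these three inequalities reversed.
\end{lemma}

\begin{proof}
Mollifying $\phi$ keeps its gradient in $G$ and changes $\phi$ by a uniformly small amount. Subtracting a small constant then restores the inequality at $t=0$. So we may assume that $\phi$ is smooth and $\phi_{zz}$ is bounded.

Take $v^\nu,p^\nu,q^\nu$ from Lemma \ref{pot} and put $W^\nu=q^\nu+\phi(p^\nu-q^\nu,t)$. With $\theta=\phi_z$, $a=q^\nu_x$ and $b=p^\nu_x$ we have $W^\nu_x=\theta b+(1-\theta)a$. The chain rule and \eqref{vhj} give
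\[
W^\nu_t+f(W^\nu_x)-\nu W^\nu_{xx}=E(\theta,a,b)+\phi_t-\nu\phi_{zz}(b-a)^2\le N\nu,
\]
where $N=\|\phi_{zz}\|_\infty(\be_1-\al_1)^2$. Since $W^\nu_x$ and $v^\nu_x$ are bounded, the function $w=W^\nu-v^\nu-N\nu t$ satisfies, for some constant $\Lambda$,
\begin{equation}\label{mp}
w_t\le\Lambda|w_x|+\nu w_{xx},\qquad w(\cdot,0)\le0.
\end{equation}

The maximum principle now gives $w\le0$. Indeed, let $h=\eta e^{kt}\cosh x$ with $\eta>0$ and $k>\Lambda+\nu$. As $w$ grows at most linearly in $x$, a positive supremum of $w-h$ on a strip $\R\times[0,T]$ would be attained at a point with $t>0$. There $w_t\ge kh$, $|w_x|\le h$ and $w_{xx}\le h$, contradicting \eqref{mp}. So $w\le h$. Letting $\eta\to0$ and then $\nu\to0$, we get $W\le v$.

For the reversed statement, add the small constant and take $w=v^\nu-W^\nu-N\nu t$.
\end{proof}

\begin{theorem}[Structure Theorem]\label{structure}
Assume \eqref{O}, and let $u_+(x)\in[\al_1,\al_2]$ and $u_-(x)\in[\be_2,\be_1]$. Let $u$ solve \eqref{cl}, \eqref{data}, and let $U_\pm$ solve \eqref{cl} with data $u_\pm$. With $c,\e$ from Lemma \ref{gap}, put
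\[
K=\int_A^B\big(|\bar u_0-u_-|+|\bar u_0-u_+|\big)\,dx,\qquad T_0=\frac{2K}{c\,\e}.
\]
Then there is a Lipschitz curve $r$ such that, for every $t\ge T_0$ and a.e.\ $x$,
\begin{equation}\label{glue}
u(x,t)=\begin{cases}U_-(x,t)&\text{if }x<r(t),\\ U_+(x,t)&\text{if }x>r(t).\end{cases}
\end{equation}
In particular $(u_-,u_+)$ gives rise to a single shock solution, with $\gamma=8M/(c\e)$ and $M=\max\{\|u_0\|_\infty,|\al_1|,|\be_1|\}$.
\end{theorem}

\begin{proof}
Choose primitives $v_0,p_0,q_0$ of $u_0,u_-,u_+$ such that $p_0=v_0$ on $(-\infty,A]$ and $q_0=v_0$ on $[B,\infty)$. On $[A,B]$, any two of these three functions differ by at most $K$. Moreover $p_0-q_0$ is increasing on $\R$. Let $v,p,q$ be the corresponding potentials, and define
\begin{equation}\label{barriers}
\begin{aligned}
W_1&=\min\Big\{p,\ q,\ \tfrac12\big(p+q-c(T_0-t)\big)\Big\},\\
W_2&=p+\e\max\big\{0,\ p-q+c(T_0-t)\big\},\\
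W_3&=q+\e\max\big\{0,\ q-p+c(T_0-t)\big\}.
\end{aligned}
\end{equation}

\noindent\emph{Claim:} $W_1\le v\le\min\{W_2,W_3\}$ for all $t\ge0$.

Each $W_i$ has the form $q+\phi_i(p-q,t)$ with $\phi_i$ piecewise affine. The gradient of $\phi_1$ takes the values $(0,0)$, $(1,0)$ and $(\frac12,\frac c2)$. On their convex hull, $0\le\theta\le1$ and $\tau\le c\,m(\theta)$, so $E+\tau\le0$ by \eqref{in}. The gradient of $\phi_2$ takes the values $(1,0)$ and $(1+\e,-c\e)$, and that of $\phi_3$ the values $(0,0)$ and $(-\e,-c\e)$. On each of these two segments $\tau=c\,m(\theta)$, so $E+\tau\ge0$ by \eqref{out}. By Lemma \ref{comp}, it remains to check the claim at $t=0$. Recall that $cT_0=2K/\e$ and $\e\le1$.
\begin{itemize}
\item[i.] Outside $[A,B]$, $v_0$ equals $p_0$ or $q_0$, so $W_1\le v_0$. On $[A,B]$ we have $W_1\le\frac12(p_0+q_0)-K\le v_0$.
\item[ii.] For $x\le A$ we have $v_0=p_0\le W_2$. For $x\ge A$, monotonicity gives $q_0\le p_0+K$. Hence $v_0\le p_0+K$ there, while $W_2\ge p_0-\e K+2K\ge p_0+K$.
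\item[iii.] For $x\ge B$ we have $v_0=q_0\le W_3$. For $x\le B$, monotonicity gives $p_0\le q_0+K$. Hence $v_0\le q_0+K\le W_3$ in the same way.
\end{itemize}
The claim follows.

Let $t\ge T_0$. Then $W_1=\min\{p,q\}$. Also $W_2=p$ where $p\le q$, and $W_3=q$ where $q\le p$. The claim therefore gives $v=\min\{p,q\}$.

The function $z=p-q$ is Lipschitz and $z_x\ge\be_2-\al_2>0$. So $z(\cdot,t)$ has exactly one zero $r(t)$, and
\[
(\be_2-\al_2)|r(t)-r(s)|\le|z(r(s),t)|=|z(r(s),t)-z(r(s),s)|\le\operatorname{Lip}(z)\,|t-s|.
\]
Thus $r$ is Lipschitz. For $t\ge T_0$ we have $v=p$ on $x<r(t)$ and $v=q$ on $x>r(t)$. Differentiating in $x$ gives \eqref{glue}. Finally, $U_\pm$ take their values in $\operatorname{Range}(u_\pm)$, and $K\le4M(B-A)$.
\end{proof}

\section{Proof of the main theorem}

We verify \eqref{O} in case I and under Condition 2, so that Theorem \ref{structure} applies. Condition 1 will follow by symmetry.

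Neither \eqref{O} nor the hypotheses change when an affine function is subtracted from $f$. For the verification we may therefore assume that $L_{\al_2,\be_2}=0$, so that
\begin{equation}\label{norm}
f(\al_2)=f(\be_2)=0,\qquad f<0\ \text{ on }[C,D].
\end{equation}
Fix $a\in[\al_1,\al_2]$ and $b\in[\be_2,\be_1]$, and put $g=f-L_{a,b}$. We must show that $g<0$ on $(a,b)$ and $g'(a)<0<g'(b)$. The left part is common to both cases.

\begin{lemma}\label{left}
Let $f$ be convex on $(-\infty,C]$ and satisfy \eqref{norm}, and let $f(b)\ge0$. Then $f(a)\ge0$, $g<0$ on $(a,D]$, and $g'(a)<0$.
\end{lemma}

\begin{proof}
Convexity and $f(\al_2)=0>f(C)$ give $f(a)\ge0$. So $L_{a,b}\ge0$ on $[a,b]$, and $g<0$ on $[C,D]$. On $[a,C]$ the function $g$ is convex, with $g(a)=0>g(C)$. Hence $g<0$ on $(a,C]$ and $g'(a)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for convex-convex type]
Convexity on $[D,\infty)$ and $f(D)<0=f(\be_2)$ give $f(b)\ge0$, so Lemma \ref{left} applies. On $[D,b]$ the function $g$ is convex, with $g(D)<0=g(b)$. Hence $g<0$ on $[D,b)$ and $g'(b)>0$. This gives \eqref{O}.
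\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for convex-concave type]
Assume Condition 2. Concavity gives $f(b)\le L_{\be_1}(b)$ and $f'(b)\ge f'(\be_1)$, so $L_b\le L_{\be_1}$ on $(-\infty,b]$. It also gives $f(\be_2)\le L_b(\be_2)$. Therefore
\[
L_b(\al_2)\le L_{\be_1}(\al_2)<0\le L_b(\be_2).
\]
So $L_b$ is increasing, $f(b)=L_b(b)\ge0$, and Lemma \ref{left} applies. Moreover $L_b(a)<0\le f(a)$, so
\[
(b-a)\,g'(b)=f(a)-L_b(a)>0.
\]
By concavity, $g(s)\le g'(b)(s-b)<0$ for $s\in[D,b)$. This gives \eqref{O}.

Now assume Condition 1. The function $-u$ is the entropy solution for the flux $\tilde f(s)=-f(-s)$ and the data $-u_0$. The triplet $(\tilde f,-D,-C)$ is of convex-concave type. With $\tilde\al_i=-\be_i$ and $\tilde\be_i=-\al_i$, Condition 1 for $(f,u_\pm)$ becomes Condition 2 for $(\tilde f,-u_\pm)$. The case just proved completes the proof.
\end{proof}

\noindent\textbf{Counter examples:}
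Let $u_-=b>a=u_+$ be constants, let $\sigma$ be the slope of $L_{a,b}$, and let $A<B$. A single jump from $b$ to $a$ is admissible only if $f\le L_{a,b}$ on $[a,b]$, so assume this. Then \eqref{O} can fail in two ways, and each rules out a single shock solution.
\begin{itemize}
\item[1.] Suppose that $f(k)=L_{a,b}(k)$ for some $k\in(a,b)$. As in the first counter example of \cite{AG}, take $\bar u_0=k$. Then $u=u_0(x-\sigma t)$ has two shocks for all time.
\item[2.] Suppose that $f'(b)=\sigma$; the case $f'(a)=\sigma$ is symmetric. For $0<\delta<b-a$, let $\bar u_0$ equal $b-\delta$ on the left half of $(A,B)$ and $b$ on the right half. Put $\eta=\max_{[b-\delta,b]}|f'-\sigma|$. While $2\eta t<B-A$, the disturbance has not reached the shock $x=B+\sigma t$. Its mass is conserved, so $u(\cdot,t)\in[b-\delta,b)$ on a set of positive measure. As $\delta\to0$, $\eta$ tends to $0$ and $\|u_0\|_\infty$ stays fixed. Hence there is no constant $\gamma$ as in Definition \ref{sss}.
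\end{itemize}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{pot}]
Let $\Gamma_t$ be the heat kernel, and define
\[
v^\nu(\cdot,t)=\Gamma_{\nu t}*v_0-\int_0^t\Gamma_{\nu(t-s)}*f(u^\nu(\cdot,s))\,ds.
\]
The $x$-derivative of the right side is Duhamel's formula for $u^\nu$, so $v^\nu_x=u^\nu$. The source $f(u^\nu)$ is bounded and locally H\"older continuous, so $v^\nu$ is a classical solution of \eqref{vhj} for $t>0$. Restarting the formula at time $s$ and using the bound on $v^\nu_x$, we get
\[
|v^\nu(x,t)-v^\nu(x,s)|\le N\big(t-s+\sqrt{\nu(t-s)}\big),\qquad 0\le s\le t,
\]
with $N$ independent of $\nu$. By the Arzel\`a--Ascoli theorem, the family $(v^\nu)_{\nu\le1}$ is relatively compact for locally uniform convergence. Any limit $v$ as $\nu\to0$ is Lipschitz, equals $v_0$ at $t=0$, and satisfies $v_x=u$ and $v_t=-f(u)$ in distributions. These properties determine $v$, so the whole family converges. Since $u$ is continuous in time with values in $L^1_{\rm loc}$, the identity $v_x(\cdot,t)=u(\cdot,t)$ holds for every $t$.
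\end{proof}

\end{document}
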